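\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathsf p}
\newcommand{\Per}{\mathrm{Per}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The exact threshold for equidistribution]{Large deviations and the exact threshold for equidistribution on countable Markov shifts}
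\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how heavy a family of weighted periodic orbits of a countable Markov shift, or of a suspension semi-flow over it, must be in order to be forced to equidistribute. The criterion is necessary and sufficient, and covers every potential of summable variations and finite pressure. It rests on a two-sided estimate for the weight of badly distributed orbits, which holds for all positive recurrent potentials, however slowly this weight decays. We also complete the large deviation upper bounds of Iommi, Riquelme and Velozo to full large deviation principles and compute the rate functions. As an application, boundary points of an expanding Markov--R\'enyi map equidistribute whenever its Lyapunov exponent is finite.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Bowen \cite{bo} showed that the closed orbits of a hyperbolic flow equidistribute towards the measure of maximal entropy. By the large deviation estimates of Kifer \cite{ki} and Pollicott \cite{po}, this survives the removal of most orbits: any subfamily whose relative weight decays subexponentially still equidistributes.

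Iommi, Riquelme and Velozo \cite{irv} recently extended this approach to countable Markov shifts and their suspensions, where mass can escape. They proved large deviation upper bounds and deduced equidistribution for strongly positive recurrent potentials. This leaves two questions. Are the upper bounds attained? And for a general potential, how heavy must a family of orbits be in order to equidistribute? We answer both, in discrete and in continuous time. The second question is our main concern. It cannot be settled on the exponential scale, because the rate function may vanish on a whole segment.

\subsection{Countable Markov shifts}
Throughout this subsection, $(\Sigma,\sigma)$ is a topologically mixing countable Markov shift with alphabet $\N$, and $\phi:\Sigma\to\R$ has summable variations and finite pressure $P(\phi)$. Fix a symbol $a$. Let $\PP_n$ be the probability on $\Per_a(n)=\{x\in[a]:\sigma^nx=x\}$ proportional to $e^{S_n\phi(x)}$. For $x\in\Per_a(n)$ and non-empty $A\subset\Per_a(n)$, put
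\[
\mu_x=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix},\qquad
\mu_A=\frac1{\PP_n(A)}\sum_{x\in A}\PP_n(x)\,\mu_x .
\]
Let $(\bar\Sigma,\bar\sigma)$ be the compactification of Section~\ref{sec:comp}, and let $\bar\infty=(\infty,\infty,\dots)$. Denote by $\M(\sigma)$ and $\M(\bar\sigma)$ the spaces of invariant probabilities, with the weak$^*$ topology. The rate function of \cite{irv} is
\[
I_\phi(\eta)=\sup\Big\{\int g\,d\eta-P(\phi+g)+P(\phi):g\in C(\bar\Sigma)\Big\},\qquad\eta\in\M(\bar\sigma).
\]
We write $P_\infty(\phi)$ for the pressure at infinity, and use the convention $0\cdot\infty=0$.

\begin{theorem}[Large deviation principle]\label{thm:ldp}
For every Borel set $E\subset\M(\bar\sigma)$,
\[
-\inf_{E^\circ}I_\phi\le\liminf_{n\to\infty}\frac1n\log\PP_n(\mu_x\in E)
\le\limsup_{n\to\infty}\frac1n\log\PP_n(\mu_x\in E)\le-\inf_{\overline E}I_\phi .
\]
Moreover, $I_\phi(\eta)=\infty$ unless $\eta=\lambda\mu+(1-\lambda)\delta_{\bar\infty}$ with $\mu\in\M(\sigma)$ and $\lambda\in[0,1]$. In that case
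\begin{equation}\label{eq:rate}
I_\phi(\eta)=\lambda I_\phi(\mu)+(1-\lambda)\big(P(\phi)-P_\infty(\phi)\big).
\end{equation}
Here $I_\phi(\mu)$ is the relative entropy $J_{\phi-P(\phi)}(\mu)$ of \eqref{eq:J}. It equals $P(\phi)-h_\mu(\sigma)-\int\phi\,d\mu$ whenever $\phi\in L^1(\mu)$.
\end{theorem}

The upper bound is \cite[Theorem 1.1]{irv}, which has the same hypotheses.

The visits to $a$ cut the word $x_1\cdots x_n$ of a point $x\in\Per_a(n)$ into \emph{excursions}. Let $u_n=\sum_{x\in\Per_a(n)}e^{S_n\phi(x)-nP(\phi)}$, with $u_0=1$, and let $u_n^*$ be the same sum over the points with a single excursion. The potential is \emph{positive recurrent} if $\sum u_n=\infty$ and $\sum nu_n^*<\infty$. It then has a Ruelle--Perron--Frobenius measure $\mu_\phi\in\M(\sigma)$, which is its equilibrium state whenever one exists. It is \emph{strongly positive recurrent} (SPR) if $P_\infty(\phi)<P(\phi)$.

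Let $r_n(k)$ be the $\PP_n$-mean proportion of time spent in excursions of length at least $k$, and define
\begin{equation}\label{eq:q}
q_n(\delta)=\sup_{k>0}\ \min\{r_n(k),\tfrac12\}^{\lceil\delta n/k\rceil},\qquad\delta>0 .
\end{equation}
The exponent is the number of excursions of length $k$ needed to fill a proportion $\delta$ of the orbit. For positive recurrent $\phi$ we have $q_n(\delta)\to0$, and
\begin{equation}\label{eq:rexplicit}
r_n(k)\asymp\sum_{k\le j\le n}\frac{j(n-j+1)}{n}\,u_j^*\,u_{n-j}.
\end{equation}
Either side of \eqref{eq:rexplicit} may be used in the statements below (Remark~\ref{rem:explicit}).

\begin{theorem}[Weight of badly distributed orbits]\label{thm:order}
Let $\phi$ be positive recurrent.
\begin{enumerate}
\item For every neighbourhood $U\subset\M(\sigma)$ of $\mu_\phi$ there are $\delta,C>0$ such that $\PP_n(\mu_x\notin U)\le Cq_n(\delta)$ for all large $n$.
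\item For every $\delta>0$ there are a neighbourhood $U$ of $\mu_\phi$ and $c>0$ such that $\PP_n(\mu_x\notin U)\ge c\,q_n(\delta)$ for all large $n$.
\end{enumerate}
\end{theorem}

No regularity of the sequence $(u_n^*)_n$ is assumed. Our main result follows from this estimate and Theorem~\ref{thm:ldp}.

\begin{theorem}[Exact threshold for equidistribution]\label{thm:equi}
Let $(\epsilon_n)_n$ be any sequence in $(0,1]$.
\begin{enumerate}
\item Suppose that $\phi$ is positive recurrent. Then $\mu_{A_n}\to\mu_\phi$ in the weak$^*$ topology for all $A_n\subset\Per_a(n)$ with $\PP_n(A_n)\ge\epsilon_n$ if and only if
\begin{equation}\label{eq:crit}
q_n(\delta)=o(\epsilon_n)\quad\text{for every }\delta>0 .
\end{equation}
\item Suppose that $\phi$ is not positive recurrent. Then $\mu_{A_n}\to0$ on cylinders for all $A_n$ with $\PP_n(A_n)\ge\epsilon_n$ if and only if $\log\epsilon_n=o(n)$.
\item Let $\beta\ge0$, and let $(A_n)_n$ range over the sequences with $\liminf\frac1n\log\PP_n(A_n)\ge-\beta$. The possible limits on cylinders of $(\mu_{A_n})_n$ are exactly the measures $\lambda\mu$ for which the right side of \eqref{eq:rate} is at most $\beta$. For $\beta=0$ they form the set
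\[
\begin{cases}
\{\mu_\phi\}&\text{if $\phi$ is SPR},\\
\{\lambda\mu_\phi:0\le\lambda\le1\}&\text{if $\phi$ is positive recurrent but not SPR},\\
\{0\}&\text{if $\phi$ is not positive recurrent}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{irv}, convergence is proved in the first and third of these cases, under the additional assumptions that $\sup\phi<\infty$ and $P(t\phi)<\infty$ for some $t<1$. Part (c) removes these assumptions, and shows that strong positive recurrence is also necessary for all families of full pressure to equidistribute. Part (a) gives the exact replacement when it fails. For regular data, the criterion reduces to a condition on the tail $F(n)=\sum_{j\ge n}u_j^*$.

\begin{corollary}\label{cor:tails}
Let $\phi$ be positive recurrent.
\begin{enumerate}
\item If $t\mapsto\epsilon_t\in(0,1]$ is non-increasing on $(0,\infty)$ and $\inf_t\epsilon_{2t}/\epsilon_t>0$, then \eqref{eq:crit} holds if and only if $nF(n)=o(\epsilon_n)$.
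\item If $-\log F(n)\asymp n^s$ for large $n$, where $0<s<1$, then \eqref{eq:crit} holds if and only if $\log\epsilon_n=o(n^s)$.
\end{enumerate}
\end{corollary}

For instance, if $u_n^*\asymp n^{-2-s}$ with $s>0$, then every family with $n^s\PP_n(A_n)\to\infty$ equidistributes, while some family with $\PP_n(A_n)\ge n^{-s}$ does not.

Takahasi proved level-2 large deviation principles for periodic points of finitely primitive shifts with a Gibbs state \cite{ta1}, and under an inducing hypothesis that gives exponential tightness \cite{ta2}. Formula \eqref{eq:rate} is the large deviation counterpart of the semicontinuity inequality of Velozo \cite{v}. The entropy formula for $I_\phi(\mu)$ was obtained by Iommi and Velozo \cite{iv2} under the two additional assumptions above. Polynomial deviation estimates for slowly mixing maps are due to Melbourne \cite{me} and to Pollicott and Sharp \cite{ps}. The closest work to Theorem~\ref{thm:order} is that of Zamparo on renewal models, where the weight factorizes over excursions. He proved large deviation principles by superadditivity \cite{za1}, and studied the fluctuations along a segment of zeros of the rate function for regularly varying waiting times \cite{za2}. Corollary~\ref{cor:tails}(a) is an analogue of a theorem of Baum and Katz \cite{bk} on independent sums.

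\subsection{Suspension flows over countable Markov shifts}\label{sec:introflow}
Let $\tau:\Sigma\to\R$ have summable variations and $\inf\tau>0$, and let $(Y,\Theta)$ be the suspension semi-flow with roof $\tau$. Let $f:Y\to\R$ be continuous. Assume that $\Delta_f(x)=\int_0^{\tau(x)}f(x,t)\,dt$ has summable variations and that the pressure $P_\Theta(f)$ is finite. We do not assume that $f$ is bounded or that the entropy is finite.

A closed orbit starting at $(x,0)$, with $x\in\Per_a(n)$, is coded by the word $w=x_1\cdots x_n$. Let $\nu_x$ be the invariant probability on this orbit, and put
\[
\ell(w)=S_n\tau(x),\qquad\omega(w)=\exp\big(S_n\Delta_f(x)-P_\Theta(f)\ell(w)\big).
\]
Fix $d>0$. Let $\PP_T$ be the probability proportional to $e^{S_n\Delta_f(x)}$ on $\cP_T=\{w:T-d\le\ell(w)\le T\}$. Let $\Gamma$ be the closed subgroup of $\R$ generated by the periods $\ell(w)$, and call $T$ \emph{admissible} if $[T-d,T]$ meets $\Gamma$. For other $T$ the set $\cP_T$ is empty, so $T$ will always tend to infinity through admissible values.

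\begin{theorem}\label{thm:ldpflow}
The laws of $\nu_x$ under $\PP_T$ satisfy the full large deviation principle at speed $T$ on the space $\M_{\le1}(\Theta)$ of invariant sub-probabilities, with the cylinder topology. The rate function $I_f$ is convex and has compact sublevel sets. For an invariant probability $\nu$ and $\lambda\in[0,1]$,
\[
I_f(\lambda\nu)=\lambda I_f(\nu)+(1-\lambda)\big(P_\Theta(f)-P_{\Theta,\infty}(f)\big),
\]
and $I_f(\nu)=P_\Theta(f)-h_\nu(\Theta)-\int f\,d\nu$ whenever $f\in L^1(\nu)$.
\end{theorem}

For bounded $f$ and finite entropy, the upper bound is \cite[Theorem 1.3]{irv}, with the same rate function.

We call $f$ \emph{positive recurrent} if $\sum_w\omega(w)=\infty$ and $\sum_\gamma\ell(\gamma)\omega(\gamma)<\infty$, where $\gamma$ runs over the excursions. Then the Ruelle--Perron--Frobenius measure of $\Delta_f-P_\Theta(f)\tau$ lifts to an invariant probability $\nu_f$ (Lemma~\ref{lem:zeros}). For a word $w$ with excursions $\gamma_1,\gamma_2,\dots$, put
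\[
X_k(w)=\sum_{i:\,\ell(\gamma_i)\ge k}\ell(\gamma_i),\qquad r_T(k)=\frac{\EE_TX_k}{T},\qquad F(T)=\sum_{\ell(\gamma)\ge T}\omega(\gamma),
\]
where $\EE_T$ is the expectation under $\PP_T$. Define $q_T(\delta)$ by \eqref{eq:q}.

\begin{theorem}\label{thm:equiflow}
Theorem~\ref{thm:order}, Theorem~\ref{thm:equi} and Corollary~\ref{cor:tails} hold for the semi-flow, with $T$, $\cP_T$, $f$, $\nu_x$, $\nu_f$, $P_\Theta$, $P_{\Theta,\infty}$ in place of $n$, $\Per_a(n)$, $\phi$, $\mu_x$, $\mu_\phi$, $P$, $P_\infty$.
\end{theorem}

Equidistribution for bounded SPR potentials and finite entropy is \cite[Theorem 1.4]{irv}. That paper also treats all periods up to $T$; we only consider windows. Iommi, Jordan and Velozo \cite{ijv} have since proved level-1 large deviation principles for these flows, with respect to an equilibrium state. For geodesic flows with a finite mixing Gibbs measure, equidistribution of the whole family of closed orbits is due to Paulin, Pollicott and Schapira \cite{pps}.

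\subsection{Equidistribution for interval maps}
Let $G$ be an expanding Markov--R\'enyi (EMR) map in the sense of \cite[Section 6]{irv}. Thus $G$ has full monotone $C^2$ branches on intervals $I_1,I_2,\dots$ accumulating at $0$, some iterate $G^{n_0}$ is uniformly expanding, and the R\'enyi condition holds. Let $\mu_1$ be its absolutely continuous invariant probability. Each finite word $w$ codes a boundary point $b_w$, which the corresponding branch of $G^{|w|}$ sends to $0$. As in \cite{irv}, we identify boundary points with their codes, and take orbits and derivatives along the coding branches. Put $\lambda(w)=\log|(G^{|w|})'(b_w)|$ and $\mathcal B_k=\{w:\lambda(w)<\log k\}$.

\begin{theorem}\label{thm:interval}
Suppose that $\sum_n|I_n|\log(1/|I_n|)<\infty$. Then there are sets $A_k\subset\mathcal B_k$ with $\#A_k/\#\mathcal B_k\to1$ such that, for every choice of $w_k\in A_k$,
\[
\frac1{|w_k|}\sum_{i<|w_k|}\delta_{G^ib_{w_k}}\to\mu_1\qquad\text{and}\qquad\frac{\lambda(w_k)}{|w_k|}\to\int\log|G'|\,d\mu_1 .
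\]
\end{theorem}

The hypothesis says that the last integral is finite, and it cannot be dropped (Remark~\ref{rem:sharp}). In \cite[Theorem 1.5]{irv} it is assumed that $|G'|\ge cn^\alpha$ on $I_n$ for some $\alpha>1$.

\section{Countable Markov shifts}\label{sec:cms}

In this section we fix notation and prove a dual variational principle without integrability assumptions. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Compactification and test functions}\label{sec:comp}
Following \cite{iv2}, let $\bar\Sigma$ be the closure of $\Sigma$ in $(\N\cup\{\infty\})^\N$, with the metric $\rho(x,y)=\sum_n2^{-n}|1/x_n-1/y_n|$. It is compact, and the shift $\bar\sigma$ is continuous on it. We identify $\rho$-Lipschitz functions on $\Sigma$ with their extensions to $\bar\Sigma$.

Let $V_n(\chi)$ be the largest oscillation of $\chi:\Sigma\to\R$ on a cylinder of length $n$. We say that $\chi$ has summable variations if $V(\chi)=\sum_{n\ge2}V_n(\chi)<\infty$. This holds for $\rho$-Lipschitz functions.

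Let $\D$ be the linear span of the indicators of cylinders. Its elements are $\rho$-Lipschitz, and vanish at $\bar\infty$ if this point lies in $\bar\Sigma$. The \emph{cylinder topology} on measures is generated by the maps $m\mapsto\int g\,dm$, $g\in\D$. Let $(C_i)_i$ enumerate the non-empty cylinders. Every continuous $g\ge0$ on $\Sigma$ is the increasing pointwise limit of the functions $\max_{i\le n}(\inf_{C_i}g)1_{C_i}$, which belong to $\D$.

\subsection{Thermodynamic formalism}
A \emph{loop} is a word $w$ beginning with $a$ such that $wa$ is admissible. An excursion is a loop containing $a$ only once. Let $x_w=www\cdots$ and $S_w\chi=S_{|w|}\chi(x_w)$. In concatenations we also allow the empty loop, with $S_\emptyset\chi=0$. If $\chi$ has summable variations, then
\begin{equation}\label{eq:dist}
|S_{|w|}\chi-S_w\chi|\le V(\chi)\ \text{ on }[wa],\qquad
\Big|S_{w_1\cdots w_k}\chi-\sum_iS_{w_i}\chi\Big|\le kV(\chi).
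\end{equation}
The Gurevich pressure $P(\chi)=\lim\frac1n\log\sum_{|w|=n}e^{S_w\chi}$ does not depend on $a$. Concatenating many loops of length $n$ gives
\begin{equation}\label{eq:un}
\sum_{|w|=n}e^{S_w\chi}\le e^{V(\chi)+nP(\chi)} .
\end{equation}
Write $L_\chi g(x)=\sum_{\sigma y=x}e^{\chi(y)}g(y)$. We use two known results for potentials of summable variations.
\begin{itemize}
\item \emph{The variational principle} \cite{sa1,ijt}. The pressure $P(\chi)$ is the supremum of $h_\mu(\sigma)+\int\chi\,d\mu$ over the $\mu\in\M(\sigma)$ with $\chi\in L^1(\mu)$, and also over the compactly supported ones.
\item \emph{The Ruelle--Perron--Frobenius theorem} \cite{sa1,sa2}. If $\chi$ is positive recurrent and $P(\chi)=0$, there are a continuous $\zeta>0$ and a measure $\nu$ with $L_\chi\zeta=\zeta$, $L_\chi^*\nu=\nu$ and $\mu_\chi=\zeta\nu\in\M(\sigma)$.
\end{itemize}
The pressure at infinity $P_\infty(\chi)$ is the supremum of $\limsup(h_{\mu_n}(\sigma)+\int\chi\,d\mu_n)$ over the sequences in $\M(\sigma)$ with $\chi\in L^1(\mu_n)$ and $\mu_n\to0$ on cylinders. It is $-\infty$ if there is no such sequence. For a finite invariant measure $m=t\mu$, with $\mu\in\M(\sigma)$, we put $h(m)=t\,h_\mu(\sigma)$.

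\subsection{The dual variational principle}
In this subsection, $\chi$ and $\chi'$ have summable variations and non-positive pressure.

\begin{lemma}\label{lem:super}
There is $\zeta:\Sigma\to(0,\infty)$ with $L_\chi\zeta\le\zeta$ and $V_k(\log\zeta)\le\sum_{j>k}V_j(\chi)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $0<s\le1$ let $\zeta_s=\sum_{n\ge0}e^{-sn}L_\chi^n1_{[a]}$. This is finite on $[a]$ by \eqref{eq:dist} and \eqref{eq:un}, and we rescale it to equal $1$ at a fixed point of $[a]$. We have $L_\chi\zeta_s\le e^s\zeta_s$, and $\zeta_s(x)\le\exp(\sum_{j>k}V_j(\chi))\zeta_s(y)$ when $x$ and $y$ lie in the same $k$-cylinder. Apply the inequality $e^{S_n\chi(y)}\zeta_s(y)\le e^{n}\zeta_s(\sigma^ny)$ along a path from a symbol $b$ to $a$, and along a path from $a$ to $b$. It shows that $\log\zeta_s$ is bounded on $[b]$, uniformly in $s$. By equicontinuity, $\zeta_s$ converges pointwise along some sequence $s\to0$. Fatou's lemma gives $L_\chi\zeta\le\zeta$ for the limit.
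\end{proof}

Given a continuous $\zeta>0$ with $L_\chi\zeta\le\zeta$, put $\psi=\chi+\log\zeta-\log\zeta\circ\sigma$. Then $L_\psi1\le1$, and so $\psi\le0$. Let $m$ be a finite invariant measure. Since $(L_\psi1_E)\circ\sigma>0$ on $E$, we have $m\ll L_\psi^*m$. Define
\begin{equation}\label{eq:J}
J_\chi(m)=\int H\,dm,\qquad H=\log\frac{dm}{dL_\psi^*m}.
\end{equation}
We have $\int e^{-H}dm\le L^*_\psi m(\Sigma)\le m(\Sigma)$ and $H\ge1-e^{-H}$. Hence $H^-$ is integrable and $J_\chi(m)\in[0,\infty]$, and $J_\chi(m)=0$ if and only if $L_\psi^*m=m$. Clearly $J_\chi(tm)=tJ_\chi(m)$.

\begin{proposition}\label{prop:dual}
The number $J_\chi(m)$ does not depend on $\zeta$. Moreover:
\begin{enumerate}
\item if $\chi'-\chi\in L^1(m)$, then $J_{\chi'}(m)=J_\chi(m)-\int(\chi'-\chi)\,dm$;
\item $J_\chi(m)=\sup\{\int g\,dm:g\in\D,\ P(\chi+g)\le0\}$;
\item if $\chi\in L^1(m)$, then $J_\chi(m)=-h(m)-\int\chi\,dm$.
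\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $m$ is a probability. For every measurable $v:\Sigma\to\R$, the positive and negative parts of $v\circ\sigma-v$ have the same integral. This follows by truncating $v$ at $\pm N$ and using monotone convergence. So if one of the two parts is integrable, then $v\circ\sigma-v$ is integrable with integral zero.

(a) Since $L_{\psi'}^*m=e^{\psi'-\psi}L_\psi^*m$, the function $H'-H+\chi'-\chi$ is a coboundary. If $J_\chi(m)$ or $J_{\chi'}(m)$ is finite, one of its two parts is integrable, and the formula follows. Otherwise both sides are infinite. The case $\chi'=\chi$ gives the independence of $\zeta$. From now on $\zeta$ is the function of Lemma~\ref{lem:super}.

(b) If $P(\chi+g)\le0$, then $0\le J_{\chi+g}(m)=J_\chi(m)-\int g\,dm$. For the reverse inequality we use the Donsker--Varadhan formula \cite[Lemma 6.2.13]{dz}:
\[
J_\chi(m)=\sup\Big\{\int v\,dm-\log\int L_\psi e^v\,dm:\ v\text{ bounded and continuous}\Big\}.
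\]
By subtracting a constant and using bounded convergence, we may restrict to $v\in\D$ with $v\le0$. For such $v$, the function $g_\infty=-\log(L_\psi e^v)\circ\sigma$ is continuous and non-negative, and $L_{\psi+v+g_\infty}1=1$. Choose $g_n\in\D$ with $0\le g_n\uparrow g_\infty$. Then $L_{\chi+v+g_n}\zeta\le\zeta$. Iterating this at a point of $[a]$ gives $P(\chi+v+g_n)\le0$. Finally, by Jensen's inequality,
\[
\lim_n\int(v+g_n)\,dm=\int v\,dm-\int\log L_\psi e^v\,dm\ge\int v\,dm-\log\int L_\psi e^v\,dm .
\]

(c) The inequality $\le$ follows from (b) and the variational principle. The coboundary $\psi-\chi$ is at most $-\chi$, so $\psi\in L^1(m)$ and $\int\psi\,dm=\int\chi\,dm$. Put $\hat x_i=\min\{x_i,N\}$. Let $\pi(x)$ be the conditional $m$-probability of $\hat x_1$ given $\hat x_2,\dots,\hat x_n$, set equal to $0$ if the condition has measure zero. The function $v=\log\pi-\psi1_{\{x_1<N\}}$ is in $L^1(m)$. It satisfies $L_\psi e^v\le1$, because the preimages with first symbol at least $N$ have total $e^\psi$-weight at most $1$. Hence $\int e^{v-H}dm\le1$, and Jensen's inequality gives $J_\chi(m)\ge\int v\,dm$. As $n\to\infty$, $-\int\log\pi\,dm$ tends to the dynamical entropy of a finite partition, which is at most $h(m)$. Now let $N\to\infty$.
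\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that $m\ne0$ and $J_\chi(m)=0$. Then $m$ is ergodic, charges every non-empty cylinder, and satisfies $m[wa]\asymp e^{S_w\chi}$ uniformly over loops $w$. It is unique up to a scalar.
\end{lemma}

\begin{proof}
Since $L_\psi^*m=m$, we have $m[vb]=\int_{[b]}e^{S_{|v|}\psi(vx)}dm(x)$ for every admissible word $vb$ ending in a symbol $b$. With transitivity, this gives positivity on cylinders. With \eqref{eq:dist}, it gives the estimate for $m[wa]$. By Poincar\'e recurrence, any two such measures are therefore equivalent on $[a]$. If $\sigma^{-1}E=E$, then $m|_E$ and $m|_{\Sigma\setminus E}$ are invariant, fixed by $L_\psi^*$ and mutually singular, so one of them vanishes. Thus $m$ is ergodic. Uniqueness follows because distinct ergodic probabilities are mutually singular.
\end{proof}

\section{Suspension semi-flows}

From now on we work in the setting of Section~\ref{sec:introflow}. The shift is the special case $\tau\equiv1$, $d=1/2$, $T=n$, with the given potential in the role of $\Delta_f$. Both cases are thus proved at once.

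\subsection{Invariant measures and pressure}
Put $\tau_0=\inf\tau$. The map $m\mapsto\nu=(m\times\mathrm{Leb})|_Y$ identifies $\M_{\le1}(\Theta)$, with its cylinder topology, with
\[
\M_\tau=\Big\{m\text{ finite and $\sigma$-invariant}:\int\tau\,dm\le1\Big\}.
\]
We have $\nu(Y)=\int\tau\,dm$ and $\int f\,d\nu=\int\Delta_f\,dm$. For probabilities $\nu$, Abramov's formula reads $h_\nu(\Theta)=h(m)$. On probabilities, the cylinder and weak$^*$ topologies agree \cite[Lemmas 3.17 and 6.7]{iv}.

Let $\p(\chi)=\inf\{t:P(\chi-t\tau)\le0\}$, so that $P_\Theta(f)=\p(\Delta_f)$; see \cite[Theorem 4.6]{irv}. By \eqref{eq:un}, $\p(\chi)$ is the abscissa of convergence of $\sum_we^{S_w\chi-t\ell(w)}$. When it is finite, it follows that
\begin{equation}\label{eq:abscissa}
\p(\chi)=\limsup_{T\to\infty}\frac1T\log\sum_{w\in\cP_T}e^{S_w\chi}.
\end{equation}
Letting $t\downarrow\p(\chi)$ in \eqref{eq:un} for $\chi-t\tau$ shows that $P(\chi-\p(\chi)\tau)\le0$. We normalize by setting
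\[
\phi=\Delta_f-P_\Theta(f)\tau .
\]
Then $\p(\phi)=0$, $P(\phi)\le0$ and $\omega(w)=e^{S_w\phi}$.

The pressure at infinity is $P_{\Theta,\infty}(f)=P_\Theta(f)+p_\infty$. Here $p_\infty$ is the supremum of $\limsup(h(m_n)+\int\phi\,dm_n)$ over the sequences $m_n\to0$ with $\int\tau\,dm_n=1$ and $\phi\in L^1(m_n)$. Formulas of the following type appear in \cite[Section 3]{v}.

\begin{lemma}\label{lem:pinf}
We have $p_\infty=\inf_{g\in\D}\p(\phi+g)$.
\end{lemma}

\begin{proof}
For $(m_n)_n$ as above and $g\in\D$, the variational principle gives $h(m_n)+\int(\phi+g)\,dm_n\le\p(\phi+g)$, and $\int g\,dm_n\to0$. Conversely, let $t<\inf_g\p(\phi+g)$. Then $P(\phi-n1_{\{x_1\le n\}}-t\tau)>0$. So there is a compactly supported $m_n$ with $\int\tau\,dm_n=1$ and
\[
0\ge h(m_n)+\int\phi\,dm_n>t+n\,m_n\{x_1\le n\}.
\]
It follows that $m_n\to0$ and $p_\infty\ge t$.
\end{proof}

\subsection{Concatenation of periodic orbits}
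Put $V=V(\tau)$, $A=1+V/\tau_0$ and $B=e^{V(\phi)}$. By \eqref{eq:dist}, concatenating $k$ loops changes the product of their weights by a factor between $B^{-k}$ and $B^k$, and the sum of their periods by at most $kV$. Also,
\begin{equation}\label{eq:A}
A^{-1}\ell(w)\le S_{|w|}\tau\le A\,\ell(w)\quad\text{on }[wa].
\end{equation}
Put $K=1+(d+2V)/\tau_0$. Since $\tau\ge\tau_0$, a given loop has at most $K$ decompositions $vv'$ into loops with $\ell(v)$ in a given interval of length $d$.

\begin{lemma}\label{lem:window}
For all $s,t\ge0$ we have $\sum_{s\le\ell(w)\le s+t}\omega(w)\le C(1+t)$.
\end{lemma}

\begin{proof}
Take finitely many non-empty loops with periods in an interval of length $d$. Let $W$ be their total weight and $N$ their largest word length. Their $k$-fold concatenations have total weight at least $(W/(BK))^k$, and at most $BkN$ by \eqref{eq:un}. Letting $k\to\infty$ gives $W\le BK$.
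\end{proof}

Fix a non-empty loop $z$. The next lemma closes an orbit inside any admissible window, however small $d$ is.

\begin{lemma}\label{lem:close}
There is $R_0\ge1$ with the following property. If $T$ is admissible and $w$ is a possibly empty loop with $R=T-\ell(w)\ge R_0$, then there is a loop $y$ with $wy\in\cP_T$, $|y|\le CR$ and $\omega(y)\ge e^{-CR}$.
\end{lemma}

\begin{proof}
Put $\varepsilon_M=\sum_{n>M}V_n(\tau)$. Suppose that $x_v$ and $x_{v'}$ lie in the same $M$-cylinder. Prefixing $v$ or $v'$ maps this cylinder into itself, so it contains $x_{vv'}$ and $x_{v'v}$. Therefore
\begin{equation}\label{eq:add}
|\ell(vv')-\ell(v)-\ell(v')|\le2\varepsilon_M .
\end{equation}
Let $\cL_M$ be the semigroup of loops $v$ such that $x_v$ lies in the $M$-cylinder of $x_z$. In the circle $\R/\ell(z)\Z$, consider $\Gamma'=\bigcap_M\overline{\ell(\cL_M)}$. By \eqref{eq:add} it is a closed subsemigroup, and it contains $0$. Hence it is a subgroup. Periods are invariant under cyclic permutation, so \eqref{eq:add} also gives
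\[
\ell(z^Mv^{M+1})-\ell(z^Mv^M)\to\ell(v)\qquad(M\to\infty)
\]
for every loop $v$. Passing to a subsequence, we see that $\ell(v)$ is a difference of two elements of $\Gamma'$. Thus $\Gamma'=\Gamma/\ell(z)\Z$.

If $\Gamma=\R$, put $\kappa=d/4$ and $T^*=T-d/2$. If $\Gamma=s\Z$ with $s>0$, put $\kappa=s/2$ and take $T^*\in\Gamma\cap[T-d,T]$. In both cases, a period at distance less than $2\kappa$ from $T^*$ lies in $[T-d,T]$. Fix $M$ with $4\varepsilon_M<\kappa$, and a finite subset of $\cL_M$ whose periods are $\kappa$-dense in $\Gamma'$. If $R_0$ is large, there are $v$ in this subset and $1\le k\le CR$ with
\[
|\ell(z^Mw)+\ell(v)+\ell(z^k)-T^*|\le\kappa .
\]
Two applications of \eqref{eq:add} give $|\ell(z^Mwvz^k)-T^*|<2\kappa$. So $y=vz^{k+M}$ has the required properties.
\end{proof}

\section{Proofs of Theorem \ref{thm:ldp} and Theorem \ref{thm:ldpflow}}

For a loop $w$, put $N_w=\sum_{i<|w|}\delta_{\sigma^ix_w}$ and $m_w=N_w/\ell(w)$. The measure $m_w\in\M_\tau$ corresponds to $\nu_{x_w}$. Let $\X$ be the compact convex set of $\bar\sigma$-invariant measures on $\bar\Sigma$ of mass at most $1/\tau_0$. Its weak$^*$ topology is induced by the norm $\|\eta\|=\sup\{\int g\,d\eta:|g|\le1,\ \mathrm{Lip}_\rho(g)\le1\}$. Cylinders of length $n$ have $\rho$-diameter at most $2^{-n}$, so
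\begin{equation}\label{eq:N}
\Big\|N_{w_1\cdots w_k}-\sum_iN_{w_i}\Big\|\le k .
\end{equation}

\subsection{Large deviations on the compactification}
We use the superadditive method of Ruelle and Lanford; see \cite[Section 4.1]{dz}, and \cite{za1} for its use in renewal theory.

\begin{proposition}\label{prop:X}
The laws of $m_w$ under $\PP_T$ satisfy the large deviation principle on $\X$ with a convex, lower semicontinuous rate function $\bar I$. With $g$ ranging over the $\rho$-Lipschitz functions,
\begin{equation}\label{eq:legendre}
\p(\phi+g)=\sup_{\eta\in\X}\Big\{\int g\,d\eta-\bar I(\eta)\Big\},\qquad
\bar I(\eta)=\sup_g\Big\{\int g\,d\eta-\p(\phi+g)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_T(E)=\sum_{w\in\cP_T,\,m_w\in E}\omega(w)$, and let $U(\eta,\varepsilon)$ denote a ball in $\X$. Define
\[
\overline s(\eta)=\inf_{\varepsilon>0}\limsup_{T\to\infty}\frac1T\log Z_T(U(\eta,\varepsilon))\le0,
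\]
and define $\underline s$ in the same way with $\liminf$. We claim that, for $\eta=(\eta_1+\eta_2)/2$,
\begin{equation}\label{eq:mid}
\underline s(\eta)\ge\tfrac12\big(\overline s(\eta_1)+\overline s(\eta_2)\big).
\end{equation}
We may assume that the right side is finite. Given a small $\varepsilon>0$, choose $T_i\ge1/\varepsilon$ with $Z_{T_i}(U(\eta_i,\varepsilon))\ge e^{T_i(\overline s(\eta_i)-\varepsilon)}$ for $i=1,2$. For large admissible $T$, put $k_i=\lfloor(T-R_0)/(2T_i+2V)\rfloor$. Then $k_1+k_2\le\varepsilon T$ and $k_iT_i=T/2+O(\varepsilon T)$.

Concatenate any $k_1$ loops counted in the first sum and any $k_2$ loops counted in the second. The resulting loop $w$ satisfies $R_0\le T-\ell(w)\le C\varepsilon T$. Lemma~\ref{lem:close} extends it to $wy\in\cP_T$, and $\|m_{wy}-\eta\|<C\varepsilon$ by \eqref{eq:N}. Each element of $\cP_T$ arises at most $K^{k_1+k_2}$ times. Hence
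\[
Z_T(U(\eta,C\varepsilon))\ge(BK)^{-\varepsilon T-1}e^{-C\varepsilon T}\prod_{i=1,2}e^{k_iT_i(\overline s(\eta_i)-\varepsilon)} .
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:mid}.

Taking $\eta_1=\eta_2$ gives $\underline s=\overline s$. The function $\bar I=-\overline s$ is lower semicontinuous by its definition, and is therefore convex by \eqref{eq:mid}. For the measures $Z_T$, the lower bound on open sets is now immediate, and the upper bound on closed sets follows by taking finite covers. Applied to $\X$ itself, these bounds show that $\frac1T\log Z_T(\X)$ converges. The limit is $0$ by \eqref{eq:abscissa}. Since $\PP_T(w)\asymp\omega(w)/Z_T(\X)$ on $\cP_T$, the large deviation principle follows.

On $\cP_T$, the difference $T\int g\,dm_w-S_wg$ is bounded independently of $T$. So Varadhan's lemma \cite[Theorem 4.3.1]{dz} and \eqref{eq:abscissa} give the first formula in \eqref{eq:legendre}. The second follows by convex duality \cite[Lemma 4.5.8]{dz}, as Lipschitz functions are dense in $C(\bar\Sigma)$.
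\end{proof}

\begin{lemma}\label{lem:mixed}
If $\bar I(\eta)<\infty$, then $\eta=m+t\delta_{\bar\infty}$ with $m\in\M_\tau$ and $t\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\eta$ is not carried by $\Sigma\cup\{\bar\infty\}$. For $\eta$-almost every $x$, each element of $\N\cup\{\infty\}$ that occurs in $x$ occurs infinitely often. So there are $b,j\in\N$ such that
\[
E=\{x:x_1=x_{j+1}=b,\ \ x_2,\dots,x_j\ne b,\ \ \max_{i\le j}x_i=\infty\}
\]
has positive measure. Let $E_N\supset E$ be the clopen set obtained by replacing the last condition with $\max_{i\le j}x_i>N$.

Consider loops based at $b$, weighted by the potential $\phi-\tau$. As $P(\phi-\tau)<0$, their total weight $W$, including the empty loop, is finite. Hence the total weight $W_N$ of those containing a symbol larger than $N$ tends to $0$. Fix $s>0$, and cut each loop at the excursions that begin in $E_N$. By \eqref{eq:dist}, the total weight of the loops for $\phi-\tau+s1_{E_N}$ is at most
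\[
\sum_{i\ge0}(CW)^{i+1}(Ce^sW_N)^i,
\]
which is finite for large $N$. For such $N$ we have $\p(\phi+s1_{E_N})\le1$. Then \eqref{eq:legendre} gives $\bar I(\eta)\ge s\,\eta(E)-1$ for every $s$, a contradiction.

Thus $\eta=m+t\delta_{\bar\infty}$ with $m$ invariant on $\Sigma$. Since $\bar I(\eta)<\infty$, the measure $\eta$ is a limit of measures $m_w$. So $\int g\,dm\le1$ for all $g\in\D$ with $0\le g\le\tau$, and hence $\int\tau\,dm\le1$.
\end{proof}

\subsection{The rate function}

\begin{proof}[Proof of Theorem \ref{thm:ldpflow}]
The measures of the form given in Lemma~\ref{lem:mixed} include every $m_w$, so the large deviation principle restricts to them. On this set, $m+t\delta_{\bar\infty}\mapsto m$ is an affine continuous map to $\M_\tau$. The contraction principle \cite[Theorem 4.2.1]{dz} gives the large deviation principle on $\M_\tau$, with rate function $I(m)=\inf_t\bar I(m+t\delta_{\bar\infty})$. This function is convex and has compact sublevel sets. By \eqref{eq:legendre}, $\p(\phi+g)=\sup_m\{\int g\,dm-I(m)\}$ for $g\in\D$. Convex duality between $\D$ and its algebraic dual now gives
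\begin{equation}\label{eq:ID}
I(m)=\sup_{g\in\D}\Big\{\int g\,dm-\p(\phi+g)\Big\}.
\end{equation}

Fix $m\in\M_\tau$ and put $\lambda=\int\tau\,dm$. For $g\in\D$, put $t=\p(\phi+g)$ and $\chi=\phi+g-t\tau$, so that $P(\chi)\le0$. If $g'\in\D$ and $P(\chi+g')\le0$, then $\p(\phi+g+g')\le t$. Hence \eqref{eq:ID} and Proposition~\ref{prop:dual}(b) give
\[
\int g\,dm-t\ \le\ J_\chi(m)+\int g\,dm-t\ \le\ I(m).
\]
By Proposition~\ref{prop:dual}(a), the middle term equals $J_\phi(m)-(1-\lambda)t$. Taking the supremum over $g$ and using Lemma~\ref{lem:pinf}, we obtain
\begin{equation}\label{eq:I}
I(m)=J_\phi(m)-\Big(1-\int\tau\,dm\Big)p_\infty .
\end{equation}
Together with Proposition~\ref{prop:dual}(c), this proves the theorem with $I_f=I$.
\end{proof}

The rate function of \cite[Theorem 1.3]{irv} is the supremum in \eqref{eq:ID}, taken over all $g\in C(\bar\Sigma)$ that vanish at $\bar\infty$ when $\bar\infty\in\bar\Sigma$. By \eqref{eq:legendre} it lies between $I(m)$ and each $\bar I(m+t\delta_{\bar\infty})$, so it equals $I(m)$.

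\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Here $\p=P$, and every $m_w$ lies in the closed subset $\M(\bar\sigma)$ of $\X$. So $\bar I$ is infinite outside this subset. On it, $\bar I=I_\phi$, by \eqref{eq:legendre} and the continuity of $P$ in the uniform norm. The coefficient of $\delta_{\bar\infty}$ is now determined by $m$, so $I_\phi(\lambda\mu+(1-\lambda)\delta_{\bar\infty})=I(\lambda\mu)$. The theorem follows from Proposition~\ref{prop:X}, Lemma~\ref{lem:mixed}, \eqref{eq:I} and Proposition~\ref{prop:dual}(c).
\end{proof}

\begin{lemma}\label{lem:zeros}
If $f$ is positive recurrent, then $\int\tau\,d\mu_\phi<\infty$. Put $m_*=\mu_\phi/\int\tau\,d\mu_\phi$. Then $\{I=0\}$ is $\{m_*\}$ if $p_\infty<0$, and $\{\lambda m_*:0\le\lambda\le1\}$ if $p_\infty=0$. If $f$ is not positive recurrent, then $\{I=0\}=\{0\}$ and $p_\infty=0$.
\end{lemma}

\begin{proof}
Let $m\ne0$ be a finite invariant measure with $J_\phi(m)=0$. By Lemma~\ref{lem:fixed} and Poincar\'e recurrence, $\sum_w\omega(w)=\infty$. By Kac's formula and \eqref{eq:A},
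\begin{equation}\label{eq:kac}
\int\tau\,dm=\sum_\gamma\int_{[\gamma a]}S_{|\gamma|}\tau\,dm\asymp\sum_\gamma\ell(\gamma)\omega(\gamma).
\end{equation}
So if $m\in\M_\tau$, then $f$ is positive recurrent.

Conversely, let $f$ be positive recurrent. Then $P(\phi)=0$ by \eqref{eq:un}, and $\phi$ is positive recurrent because $\ell(\gamma)\ge\tau_0|\gamma|$. Computing \eqref{eq:J} with the Ruelle--Perron--Frobenius eigenfunction gives $J_\phi(\mu_\phi)=0$. So $\int\tau\,d\mu_\phi<\infty$ by \eqref{eq:kac}. The lemma now follows from \eqref{eq:I}, the uniqueness in Lemma~\ref{lem:fixed}, and the fact that $I$ attains its infimum $0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:order}, Theorem \ref{thm:equi} and Theorem \ref{thm:equiflow}}

We prove each statement for the semi-flow. For the shift, restrict $T$ to the integers throughout. We write $m_{A_T}$ for the conditional mean of $m_w$ on $A_T\subset\cP_T$. Since $I$ has compact sublevel sets, a closed subset of $\M_\tau$ containing no zero of $I$ has exponentially small probability. Note also that $I(m_z)=-\int\phi\,dm_z<\infty$.

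\subsection{Proof of Theorem \ref{thm:equi}(b) and (c)}
Metrize $\M_\tau$ by $\operatorname{dist}(m,m')=\sum_i2^{-i}|m(C_i)-m'(C_i)|$. The set $\K=\{I\le\beta\}$ is compact and convex. For $\alpha>0$, the infimum of $I$ on $\{\operatorname{dist}(\cdot,\K)\ge\alpha\}$ exceeds $\beta$. So if $\liminf\frac1T\log\PP_T(A_T)\ge-\beta$, the conditional probability of this set given $A_T$ tends to $0$. The function $\operatorname{dist}(\cdot,\K)$ is bounded, continuous and convex, so $\operatorname{dist}(m_{A_T},\K)\to0$.

Conversely, let $m\in\K$. By the lower bound, $A_T=\{w:\operatorname{dist}(m_w,m)<\alpha_T\}$ has the required weight if $\alpha_T\to0$ slowly enough, and $m_{A_T}\to m$. With Lemma~\ref{lem:zeros}, this proves (c) and the sufficiency in (b).

For the necessity in (b), suppose that $\epsilon_T\le e^{-\beta T}$ along a sequence, where $\beta>0$. As $I(0)=0$, convexity gives $I(\kappa m_z)<\beta$ for some $\kappa>0$. Along the sequence, the sets $\{w:m_w[a]>\kappa m_z[a]/2\}$ eventually have probability at least $\epsilon_T$. Their means do not tend to $0$. \qed

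\subsection{Renewal estimates}
For the rest of this section, $f$ is positive recurrent.

\begin{lemma}\label{lem:renewal}
Counting the empty loop, $\sum_{\ell(v)\le s}\omega(v)\ge cs$ for all $s\ge0$. Moreover, there is $R_1$ such that $\sum_{v:\,wv\in\cP_T}\omega(v)\ge c$ whenever $T$ is admissible and $\ell(w)\le T-R_1$. In particular, $\PP_T(w)\asymp\omega(w)$ on $\cP_T$ for large $T$.
\end{lemma}

\begin{proof}
Let $E=[a]\times[0,\tau_0)$, and let $\theta_n$ be the time-$n$ map of the semi-flow. By Khintchine's recurrence theorem, $\nu_f(E\cap\theta_n^{-1}E)\ge\nu_f(E)^2/2$ for a set of $n\in\N$ with bounded gaps. If $(x,t)\in E\cap\theta_n^{-1}E$, then $x\in[va]$ for a loop $v$ with $|\ell(v)-n|\le\tau_0+V$. Since $m_*[va]\asymp\omega(v)$, there is $R$ such that the loops with periods in any given interval of length $R$ in $[0,\infty)$ have total weight at least $c$. This gives the first claim.

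For the second, take the loops $v$ with $0\le T-\ell(w)-\ell(v)-R_0-2V\le R$. Lemma~\ref{lem:close} gives $y$ with $wvy\in\cP_T$, of bounded length and with weight bounded below. The map $v\mapsto vy$ has bounded multiplicity, and the claim follows. Taking $w$ empty and using Lemma~\ref{lem:window}, we get $\sum_{w\in\cP_T}\omega(w)\asymp1$.
\end{proof}

The weights of successive excursions multiply only up to a constant, and we cannot afford to lose this constant at every excursion. In the next lemma it is lost only at marked excursions.

\begin{lemma}\label{lem:moment}
There are constants such that, for all large $T$, all functions $\xi\ge0$ on the set of excursions, and all $k>0$,
\begin{gather}
\EE_T\prod_i\big(1+\xi(\gamma_i)\big)\le C\exp\Big(CT\sum_\gamma\xi(\gamma)\omega(\gamma)\Big),\label{eq:mgf}\\
c\sum_{k\le\ell(\gamma)\le T/2}\ell(\gamma)\omega(\gamma)\le r_T(k)\le C\sum_{k\le\ell(\gamma)\le AT}\ell(\gamma)\omega(\gamma).\label{eq:r}
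\end{gather}
\end{lemma}

\begin{proof}
Expand the product. The terms of degree $j$ correspond to decompositions $w=v_0\gamma'_1v_1\cdots\gamma'_jv_j$, with marked excursions $\gamma'_i$ and possibly empty loops $v_i$. Here $j\le T/\tau_0$, and $\sum\ell(v_i)\le AT$ by \eqref{eq:A}. So there are at most $(AT+j)^j/j!\le(CT)^j/j!$ choices for the integer parts of $\ell(v_0),\dots,\ell(v_{j-1})$. For each choice, Lemma~\ref{lem:window} bounds the total weight of these $j$ loops by $C^j$. Given them and the marked excursions, $\ell(v_j)$ lies in an interval of length $C(j+1)$, so $v_j$ contributes at most $C2^j$. Distortion contributes $B^{2j+1}$. Thus the terms of degree $j$ have expectation at most
\[
\frac C{j!}\Big(CT\sum_\gamma\xi(\gamma)\omega(\gamma)\Big)^j .
\]
Summing over $j$ gives \eqref{eq:mgf}. The case $j=1$ gives the upper bound in \eqref{eq:r}, since only excursions with $\ell(\gamma)\le AT$ occur.

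For the lower bound, use $\EE_TX_k\ge c\sum\ell(\gamma)\omega(v)\omega(\gamma)\omega(v')$, where the sum is over the triples with $v\gamma v'\in\cP_T$, $k\le\ell(\gamma)\le T/2$ and $\ell(v)\le T/4$. By Lemma~\ref{lem:renewal}, the sum over $v'$ is at least $c$, and the sum over $v$ is at least $cT$.
\end{proof}

Write $\hat r_T(k)=\min\{r_T(k),1/2\}$. By \eqref{eq:A} we have $X_k\le AT$, and $X_{\tau_0}\ge T/(2A)$ for $T\ge2d$. Therefore
\begin{equation}\label{eq:easy}
r_T(k)\le2A\,\hat r_T(k),\qquad(2A)^{-\lceil\delta T/\tau_0\rceil}\le q_T(\delta)\le\tfrac12 .
\end{equation}
By \eqref{eq:r}, $r_T(k)\to0$ as $k\to\infty$, uniformly in $T$. The terms of \eqref{eq:q} with $k\le k_0$ are at most $2^{-\delta T/k_0}$. Hence $q_T(\delta)\to0$.

For a finite set $\F$ of excursions, define
\[
\Phi_\F(m)=\sum_{\gamma\in\F}\int_{[\gamma a]}S_{|\gamma|}\tau\,dm .
\]
Thus $\Phi_\F(m_w)$ is the proportion of time that the orbit spends in excursions from $\F$. Convergence in $\M_\tau$ implies weak$^*$ convergence of the restrictions to each cylinder, and $S_{|\gamma|}\tau$ is bounded and continuous on $[\gamma a]$. So $\Phi_\F$ is continuous. By \eqref{eq:kac}, $\Phi_\F(m_*)\uparrow1$ as $\F$ increases.

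\subsection{Proof of Theorem \ref{thm:order}(a)}
The large deviation principle reduces the problem to orbits that spend a definite time outside $\F$. We estimate these by a truncation argument of Fuk--Nagaev type \cite{fn}, with the exponential tilt chosen in terms of $q_T(\delta)$.

Let $U$ be an open neighbourhood of $m_*$ in $\M_\tau$. Choose $0<\alpha<1/(2A)$ such that $\lambda m_*\in U$ for $1-2A\alpha\le\lambda\le1$. For each $\F$, the closed set $\K_\F=\{m\notin U:\Phi_\F(m)\ge1-2A\alpha\}$ contains no zero of $I$, because $\Phi_\F(\lambda m_*)\le\lambda$. If $m_w\notin U\cup\K_\F$ and $T\ge2d$, then \eqref{eq:A} gives
\begin{equation}\label{eq:bad}
\sum_{i:\,\gamma_i\notin\F}\ell(\gamma_i)\ge\alpha T .
\end{equation}
We shall find one set $\F$ for which \eqref{eq:bad} has probability $O(q_T(\delta))$ for each $\delta\le\alpha/16$. This suffices: $\K_\F$ has exponentially small probability, and by \eqref{eq:easy} this is eventually at most $q_T(\delta)$ if $\delta$ is small.

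Let $\delta\le\alpha/16$ and $q=q_T(\delta)$, and define $t>0$ by $e^{-t\alpha T/2}=q$. By Markov's inequality and \eqref{eq:easy},
\begin{equation}\label{eq:big}
\PP_T\big(\ell(\gamma_i)\ge\delta T\text{ for some }i\big)\le r_T(\delta T)/\delta\le2Aq/\delta .
\end{equation}
For $k\le\delta T$ we have $\lceil\delta T/k\rceil\le2\delta T/k$. So the definition of $q$ gives
\[
\hat r_T(k)\le q^{k/(2\delta T)}=e^{-t\alpha k/(4\delta)}\le e^{-4tk}.
\]
By \eqref{eq:r} and \eqref{eq:easy}, it follows that $\sum_{k\le\ell(\gamma)<\delta T}\ell(\gamma)\omega(\gamma)\le C_1e^{-4tk}$ for all $k>0$, where $C_1$ does not depend on $\delta$ or $T$. Hence
\[
\sum_{\ell(\gamma)<\delta T}\ell(\gamma)\omega(\gamma)e^{2t\ell(\gamma)}\le C_1+\int_0^\infty2te^{2tk}\,C_1e^{-4tk}\,dk=2C_1 .
\]
Let $\xi(\gamma)=e^{t\ell(\gamma)}-1$ if $\gamma\notin\F$ and $\ell(\gamma)<\delta T$, and let $\xi(\gamma)=0$ otherwise. Using $e^s-1\le se^s$ and the Cauchy--Schwarz inequality, we get
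\[
\sum_\gamma\xi(\gamma)\omega(\gamma)\le t\Big(2C_1\sum_{\gamma\notin\F}\ell(\gamma)\omega(\gamma)\Big)^{1/2}.
\]
By positive recurrence we can choose $\F$, independently of $\delta$ and $T$, so that the right side of \eqref{eq:mgf} is at most $Ce^{t\alpha T/2}=C/q$. If \eqref{eq:bad} holds and $\ell(\gamma_i)<\delta T$ for all $i$, then $\prod_i(1+\xi(\gamma_i))\ge e^{t\alpha T}=q^{-2}$. So this event has probability at most $Cq$. Together with \eqref{eq:big}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:order}(b)}
We first construct orbits that spend a definite time in long excursions.

\begin{lemma}\label{lem:long}
Let $\delta>0$ and $\alpha=\min\{\delta,1\}/(8A)$. There are $k_0$ and $c>0$ such that
\[
\PP_T(X_k\ge\alpha T)\ge c\,r_T(k)^{\lceil\delta T/k\rceil}
\]
for all large $T$ and all $k\ge k_0$.
\end{lemma}

\begin{proof}
Put $r=r_T(k)$. We may assume that $r>0$, and the choice of $k_0$ makes $r$ as small as we wish. Suppose first that the excursions of period at least $\alpha T$ contribute at least half of $\EE_TX_k$. Since $X_k\le AT$, we get $\PP_T(X_k\ge\alpha T)\ge r/(2A)$, which suffices.

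Otherwise $k<\alpha T$. Put $\mathcal J=\{\gamma:k\le\ell(\gamma)<\alpha T\}$. The estimate for $j=1$ in the proof of Lemma~\ref{lem:moment} shows that
\[
W=\sum_{\gamma\in\mathcal J}\ell(\gamma)\omega(\gamma)\ge cr .
\]
Call $(\gamma_1,\dots,\gamma_j)\in\mathcal J^j$ \emph{stopped} if $j$ is the first index with $\sum_{i\le j}\ell(\gamma_i)\ge\alpha T$. This sum is then less than $2\alpha T$, and $j\le2\alpha T/k\le\delta T/(4k)$. Every infinite sequence in $\mathcal J$ has exactly one stopped prefix, so
\begin{equation}\label{eq:stopped}
\sum_{\text{stopped}}\ \prod_{i=1}^j\frac{\ell(\gamma_i)\omega(\gamma_i)}{W}=1 .
\end{equation}
For each stopped sequence, form the words $v_1\gamma_1\cdots v_j\gamma_jv\in\cP_T$ with $\ell(v_i)\le\ell(\gamma_i)$. They satisfy $X_k\ge\alpha T$. The part preceding $v$ has period at most $4A\alpha T\le T/2$. So, by Lemma~\ref{lem:renewal}, the sum over $v$ contributes at least $c$, and the sum over $v_i$ at least $c\,\ell(\gamma_i)$. Counted with multiplicity, these words have total weight at least
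\[
c\sum_{\text{stopped}}\ \prod_{i=1}^jc_1\ell(\gamma_i)\omega(\gamma_i)\ \ge\ c\,r^{\delta T/(2k)},
\]
for a constant $c_1>0$. Here we used \eqref{eq:stopped}, the bound on $j$, and the fact that $c_1W\ge r^2$ for small $r$.

A representation of a word is determined by the positions of $\gamma_1,\dots,\gamma_j$ among its excursions of period at least $k$, and there are at most $AT/k$ such excursions. So the multiplicity is at most $2^{AT/k}$, which is at most $r^{-\delta T/(2k)}$ once $r\le2^{-2A/\delta}$. Therefore $\PP_T(X_k\ge\alpha T)\ge c\,r^{\delta T/k}$.
\end{proof}

Fix a symbol $b$ that does not occur in $z$, and consider the open sets
\[
\cO_\kappa=\{m\in\M_\tau:m[b]<(1-\kappa)m_*[b]\},\qquad\kappa>0 .
\]
Since $m_*[b]>0$, the complement of $\cO_\kappa$ is a neighbourhood of $m_*$. So Theorem~\ref{thm:order}(b) is contained in the next statement.

\begin{proposition}\label{prop:lower}
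For all $\delta,\beta>0$ there are $\kappa,c>0$ such that, for all large $T$,
\[
\PP_T(m_w\in\cO_\kappa)\ge\max\{c\,q_T(\delta),e^{-\beta T}\}.
\]
\end{proposition}

\begin{proof}
Take $\alpha$ and $k_0$ from Lemma~\ref{lem:long}, and put $\kappa_0=\alpha/(2A)$. Choose $\F$ with $\Phi_\F(m_*)>1-\kappa_0$, and increase $k_0$ beyond the periods of the elements of $\F$. If $k\ge k_0$ and $X_k(w)\ge\alpha T$, then $\Phi_\F(m_w)\le1-2\kappa_0$ by \eqref{eq:A}.

The closed set $\{\Phi_\F\le1-2\kappa_0\}\setminus\cO_{\kappa_0}$ contains no zero of $I$. Indeed, $\lambda m_*\notin\cO_{\kappa_0}$ implies $\Phi_\F(\lambda m_*)>(1-\kappa_0)^2$. So this set has exponentially small probability. The terms of \eqref{eq:q} with $k<k_0$ are also exponentially small. By Lemma~\ref{lem:long}, there is therefore $\beta'\in(0,\beta)$ such that, for large $T$,
\[
c\,q_T(\delta)\le\PP_T(m_w\in\cO_{\kappa_0})+e^{-\beta'T}.
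\]
Choose $\kappa\le\kappa_0$ with $2\kappa I(m_z)<\beta'$. The set $\cO_\kappa\supset\cO_{\kappa_0}$ contains $(1-2\kappa)m_*+2\kappa m_z$, where $I<\beta'$ by convexity. So the large deviation lower bound gives $\PP_T(m_w\in\cO_\kappa)\ge e^{-\beta'T}$ for large $T$. Both claimed bounds follow.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:equi}(a) and Corollary \ref{cor:tails}}

\begin{proof}[Proof of Theorem \ref{thm:equi}(a)]
Suppose that \eqref{eq:crit} holds and $\PP_T(A_T)\ge\epsilon_T$. By Theorem~\ref{thm:order}(a), $\PP_T(m_w\notin U\mid A_T)\to0$ for every neighbourhood $U$ of $m_*$. Hence $m_{A_T}\to m_*$ on cylinders. The corresponding measures on $Y$ are probabilities, so they converge in the weak$^*$ topology.

Conversely, suppose that $q_T(\delta)\ge c\,\epsilon_T$ along a sequence $T\to\infty$. We work along this sequence, on which $\epsilon_T\to0$. Proposition~\ref{prop:lower} provides a badly distributed set whose probability is at least a constant multiple of $\epsilon_T$. To enlarge it in a controlled way, we check that typical orbits have small weight.

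Let $\psi\le0$ be the normalization of $\phi$ from Section~\ref{sec:cms}. Since there are two distinct excursions, some point has two preimages. As $L_\psi1\le1$, it follows that $\psi\le-c$ on some non-empty cylinder $C_0$. Now $\omega(w)=e^{S_w\psi}$. So there is $\beta>0$ such that $\PP_T(w)\le e^{-\beta T}$ whenever $m_w(C_0)>m_*(C_0)/2$ and $T$ is large.

By Proposition~\ref{prop:lower}, there are $\kappa>0$ and $N\ge1$ such that $E_T=\{w\in\cP_T:m_w\in\cO_\kappa\}$ satisfies $N\PP_T(E_T)\ge\epsilon_T+e^{-\beta T}$ for large $T$. By Theorem~\ref{thm:order}(a), the loops with
\[
m_w(C_0)>m_*(C_0)/2\quad\text{and}\quad m_w[b]<\big(1+\kappa/(2N)\big)m_*[b]
\]
have total probability tending to $1$. Add such loops to $E_T$ one at a time, as long as the probability is less than $\epsilon_T$. The resulting set $A_T$ satisfies $\epsilon_T\le\PP_T(A_T)\le N\PP_T(E_T)$. Hence
\[
\frac{m_{A_T}[b]}{m_*[b]}\le1-\frac\kappa N+\frac\kappa{2N},
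\]
and $m_{A_T}$ does not converge to $m_*$. For the remaining $T$, take $A_T=\cP_T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
The function $F$ is monotone and the admissible times have bounded gaps. So the conditions on $F$ hold along admissible times if and only if they hold along all real times.

(a) Assume \eqref{eq:crit}. For large $k$, choose an admissible $T\in[4k,5k]$. By \eqref{eq:r} and \eqref{eq:easy},
\[
k\big(F(k)-F(2k)\big)\le Cr_T(k)\le Cq_T(1/5)=o(\epsilon_k).
\]
Summing over $k,2k,4k,\dots$ gives $kF(k)=o(\epsilon_k)$.

Conversely, let $kF(k)=\eta(k)\epsilon_k$, where $\eta$ is bounded and tends to $0$. By \eqref{eq:r}, $r_T(k)\le CTF(k)$. So the terms of \eqref{eq:q} with $k\ge T$ are uniformly $o(\epsilon_T)$. For $k<T$ put $y=T/k$. The assumption on $\epsilon$ gives $\epsilon_k\le Cy^s\epsilon_T$ for some $s$, and so
\[
\hat r_T(k)^{\lceil\delta y\rceil}\le r_T(k)\,2^{1-\delta y}\le C\eta(k)\,y^{1+s}2^{-\delta y}\,\epsilon_T .
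\]
This is uniformly $o(\epsilon_T)$, because $\max\{k,y\}\ge\sqrt T$.

(b) By \eqref{eq:r}, $\hat r_T(k)\le e^{-ck^s}$ for all $k>0$. Since $\lceil y\rceil\ge y^s$, we get $q_T(\delta)\le e^{-c(\delta T)^s}$. If $\delta$ is small and $T$ is large, then $F(T/2)\le F(\delta T)/2$. In that case \eqref{eq:r} gives $q_T(\delta)\ge\hat r_T(\delta T)\ge e^{-C(\delta T)^s}$. As $c$ and $C$ do not depend on $\delta$, the claim follows.
\end{proof}

This also completes the proof of Theorem~\ref{thm:equiflow}.

\begin{remark}\label{rem:explicit}
For the shift, marking one excursion gives
\[
n\,r_n(k)\asymp\sum_{k\le j\le n}ju_j^*\sum_{i=0}^{n-j}u_iu_{n-j-i}.
\]
Now $u_0=1$, $u_iu_{N-i}\le B^2u_N$, and $u_N\asymp1$ for large $N$. So the inner sum is comparable to $(n-j+1)u_{n-j}$, which proves \eqref{eq:rexplicit}.

Next, suppose that $r'_n\le Cr_n$, and define $q'_n$ from $r'_n$. Choose an integer $N\ge1$ with $2^{N-1}\ge C$. Then $\min\{r'_n,1/2\}^N\le\hat r_n$ and $\min\{r'_n,1/2\}\le 2^{N-1}\hat r_n$, and these give $q'_n(\delta)\le2^{N-1}q_n(\delta/N)$. Thus comparable choices of $r_n$ lead to the same theorems.
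\end{remark}

\section{Boundary points for interval maps}

We code $G$ by the full shift, regard $\mu_1$ also as a measure on it, and take $a=1$. The loops are then the words $1w$. Let $\tau$ be the function $n_0^{-1}\log|(G^{n_0})'|$ in symbolic coordinates. We use standard consequences of the R\'enyi condition; compare \cite[Section 6]{irv}. The roof $\tau$ has summable variations and $\inf\tau>0$. The measure $\mu_1$ is ergodic. Finally, $|G'|\asymp1/|I_n|$ on $I_n$, and
\[
\mu_1[w]\asymp e^{-\lambda(w)},\qquad|\ell(1w)-\lambda(w)|\le C .
\]

\begin{proof}[Proof of Theorem \ref{thm:interval}]
For loops $v$ we have $e^{-\ell(v)}\asymp\mu_1[v]\asymp\mu_1[v1]$. Hence $\sum_{|v|=n}e^{-\ell(v)}\asymp1$. So, for $f=0$, we have $P_\Theta(0)=1$, $\omega(v)=e^{-\ell(v)}$ and $\sum_v\omega(v)=\infty$. By Kac's formula and the hypothesis,
\[
\sum_\gamma\ell(\gamma)\omega(\gamma)\asymp\int\tau\,d\mu_1=\int\log|G'|\,d\mu_1<\infty .
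\]
Thus $f=0$ is positive recurrent. By Lemma~\ref{lem:fixed}, the ergodic measures $m_*$ and $\mu_1$ are equivalent on $[1]$, so $m_*=\mu_1/\int\tau\,d\mu_1$.

Take $d=\ell(z)$, so that every $T$ is admissible. By Lemmas~\ref{lem:window} and~\ref{lem:renewal}, each $\cP_T$ is finite and $\#\cP_T\asymp e^T$ for large $T$. Let $U$ be a neighbourhood of $m_*$. Since $q_T(\delta)\to0$, Theorem~\ref{thm:equiflow} shows that only $o(e^T)$ loops $v\in\cP_T$ have $m_v\notin U$. Summing over windows, we find that $\#\mathcal B_k\asymp k$, and that only $o(k)$ words $w\in\mathcal B_k$ have $m_{1w}\notin U$. Shrinking $U$ slowly with $k$, we obtain sets $A_k$ with $\#A_k/\#\mathcal B_k\to1$ such that $m_k=m_{1w_k}\to m_*$ whenever $w_k\in A_k$.

If $E$ is a finite union of $2$-cylinders, then $\limsup_k\tau_0\,m_k(\Sigma\setminus E)\le1-\int_E\tau\,dm_*$. The right side can be made arbitrarily small, so the total masses converge:
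\[
\frac{|w_k|+1}{\ell(1w_k)}=m_k(\Sigma)\to\frac1{\int\tau\,d\mu_1}.
\]
Therefore the periodic probabilities $m_k/m_k(\Sigma)$ converge to $\mu_1$. As $\mu_1$ charges infinitely many symbols, $|w_k|\to\infty$, and the second limit in the theorem follows. For the first, note that $G^ib_{w_k}$ and the point coded by $\sigma^{i+1}x_{1w_k}$ lie in the same closed cylinder interval of generation $|w_k|-i$. The length of such an interval decays exponentially with the generation, so the two empirical measures have the same limit.
\end{proof}

\begin{remark}\label{rem:sharp}
The theorem fails for some EMR maps with infinite Lyapunov exponent. Let $G$ be piecewise linear, with $N_i$ branches of slope $s_i=2^iN_i$ for each $i\ge1$, where $(N_i)_i$ is increasing. Then $\mu_1$ is Lebesgue measure. Given $N_1,\dots,N_{i-1}$, choose $t<1$ with $\sum_{j<i}N_js_j^{-t}<1$. The set $\mathcal B_{s_i+1}$ consists of the $N_i$ single letters of the $i$-th group, together with $O(s_i^t)$ words in the earlier letters. The implied constant does not depend on $N_i$. So, if $N_i$ grows fast enough, the proportion of words of length one in $\mathcal B_{s_i+1}$ tends to $1$. Their empirical measures are Dirac masses, which cannot converge to $\mu_1$.
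\end{remark}

\end{document}
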